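# Keeping the farthest or the nearest of $k$ random points: a solution of Benjamini's equidistribution problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Throw $k$ independent uniform points, keep the one farthest from all points kept so far, and repeat. We prove that the resulting sequence is almost surely equidistributed, at a polynomial rate. Equidistribution also holds if we keep the nearest candidate, or the candidate of any other rank. The case $k=2$ on the circle is a problem of Benjamini recorded by Maillard and Paquette. Our results hold for every $k$, on every closed connected Riemannian manifold and in every convex body.

## 1. Introduction

### The problem and previous results

Throw two uniform points on the circle, keep the one farther from the points already present, and repeat. Benjamini asked how the kept points are distributed. Maillard and Paquette [MP1, "Open questions"] record this problem together with the reverse rule, which keeps the nearer point. They predict almost sure equidistribution and note that the problem extends to other homogeneous spaces. The first rule is called *furthest-2* in [DFGR]. With $k$ candidates in a cube, it is Mitchell's best-candidate sampling [Mi] with a fixed number of candidates, which is also the basic algorithm of adaptive random testing [CLM].

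The known results concern other rules.

* Junge [J] proved equidistribution on $[0,1]$ when one keeps whichever of two candidates lies in the *longer gap*.
* Maillard and Paquette [MP2] extended this to the longest or shortest of $k$ gaps, and to general $C^1$ gap-ranking rules satisfying a tail condition. Both results are one-dimensional and give no rate. Both rely on the convergence of the rescaled gap distribution, proved in [MP1] by a contraction specific to uniform splitting of intervals.
* Dwivedi, Feldheim, Gurel-Gurevich and Ramdas [DFGR] obtained very low discrepancy in all dimensions with a purpose-built global rule. Their result does not cover Benjamini's rules.

To my knowledge, equidistribution was open for both of Benjamini's rules, even on the circle.

### Results

Let $M$ be a closed connected smooth Riemannian manifold of dimension $d\ge1$, or a convex body in $\mathbb R^d$. Let $\rho$ be its distance, scaled so that the volume $\mu$ is a probability measure. For a finite nonempty set $\xi\subset M$, put
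$$D_\xi(x)=\rho(x,\xi),\qquad G_\xi(r)=\mu\{D_\xi\le r\}.$$
Spheres are $\mu$-null, so $G_\xi\circ D_\xi$ is uniform on $[0,1]$ under $\mu$.

Let $\psi$ be a Lipschitz probability density on $[0,1]$ such that, for some $a,b\ge0$ and $c,K>0$,
$$c\,u^a(1-u)^b\le\psi(u)\le K(1-u)^b\qquad(0\le u\le 1).\tag{1}$$
Start from any finite nonempty set $\xi_0$. Given the current set $\xi=\xi_0\cup\{X_1,\dots,X_n\}$, draw $X_{n+1}$ with $\mu$-density $\psi\circ G_\xi\circ D_\xi$.

Keeping the candidate with the $i$-th smallest distance to $\xi$, among $k$ uniform candidates, corresponds to
$$\psi(u)=k\binom{k-1}{i-1}u^{i-1}(1-u)^{k-i}.$$
These densities and their finite mixtures all satisfy (1). The farthest rule has $b=0$, and the nearest rule has $b=k-1$.

**Theorem 1.** For every bounded Borel function $f$ on $M$, almost surely $\frac1n\sum_{i\le n}f(X_i)\to\mu(f)$. In particular, $(X_n)$ is almost surely equidistributed.

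**Theorem 2.** Suppose that $\psi(1)>0$, that is, $b=0$. There is $\gamma=\gamma(M,\psi)>0$ such that, for all large $n$ and all Borel $f$ with $|f|\le1$,
$$\mathbb P\Big(\Big|\frac1n\sum_{i\le n}f(X_i)-\mu(f)\Big|>n^{-\gamma}\Big)\le e^{-n^\gamma}.$$
Consequently, almost surely
$$\sup_A\Big|\frac1n\#\{i\le n:X_i\in A\}-\mu(A)\Big|=O(n^{-\gamma}),$$
where $A$ ranges over axis-parallel boxes if $M$ is the unit cube or torus, and over caps if $M$ is a round sphere.

We do not optimize $\gamma$, and we claim no rate when $\psi(1)=0$.

The number of candidates cannot be taken to be infinite. Start on the circle with two arcs of lengths $0.6$ and $0.4$, and always insert a farthest point. The two arcs are refined in alternate rounds. Infinitely often they contain equally many points, so equidistribution fails.

### Method

We use the key idea of [J]: *treat the global profile, here $G$, as an external input common to all regions, and show that the local dynamics driven by this input forget their initial state.* In [MP2] the forgetting comes from regeneration of a tagged interval.

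There are two new obstacles. First, we do not know that the rescaled profile converges. We therefore prove forgetting for every profile that satisfies certain a priori bounds, and take a union bound over a finite net of profiles. Second, for $d\ge2$ points do not cut space into pieces that evolve separately. We show instead that a rare local pattern erases the past in a small ball, and that influence from outside is then unlikely to reach the centre.

The erasing pattern is in the spirit of coupling from the past [PW]. We follow influence along disagreement paths, as in [BM]. These paths resemble the nearest-neighbour ancestral lines of [A], and we bound them by a count of the kind used for greedy lattice animals [CGGK]. No result from these papers is needed. We use only standard facts about Poisson processes and McDiarmid's inequality.

## 2. Setup

Constants $c,C$ depend only on $M$ and $\psi$ and may change from line to line. The time horizon $T$ is always large. How large may depend on $\xi_0$ and on parameters declared fixed, but not on test functions or on the controls introduced below. Set
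$$\alpha=\frac1{100d},\qquad \eta=T^{-10\alpha},\qquad r_*=T^{-(1-\alpha)/d}.$$
Then $Tr_*^d=T^\alpha$ and $r_*\le T^{-99\alpha}$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(e^{-T^{1/5}})$.

Balls are closed. We write $B_M(x,r)$ for balls in $M$ and $B(y,r)$ for balls in $\mathbb R^d$, with $B(r)=B(0,r)$. The volume of $B(1)$ is $\omega_d$.

### Geometry

For small $r\le r'$ and all $x\in M$,
$$cr^d\le\mu(B_M(x,r))\le Cr^d,\qquad \mu\big(B_M(x,r')\setminus B_M(x,r)\big)\le C r'^{\,d-1}(r'-r).\tag{2}$$

There is a Borel set $M'$, at distance more than $r_*$ from $\xi_0$, with $\mu(M\setminus M')\le\eta$ and with the following property. For $x\in M'$ there are jointly Borel maps $\varphi_x:B(2r_*)\to M$ such that $\varphi_x(0)=x$, the image of $\varphi_x$ contains $B_M(x,r_*)$, the map $\varphi_x$ carries Lebesgue measure to $\mu$ on its image, and
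$$\big|\rho(\varphi_xy,\varphi_xy')-|y-y'|\big|\le Cr_*|y-y'|.\tag{3}$$

For a convex body, discard a boundary layer and use translations. On a manifold, a coordinate chart with volume density $v$ becomes volume preserving when its first coordinate is replaced by $\int_0^{x_1}v\,dx_1$. Take finitely many such charts, and compose with the affine map of determinant one that sends $0$ to $x$ and makes the differential there an isometry.

### Poisson construction

Take a Poisson process of *marks* $(t,y,u)$ on $(0,\infty)\times M\times(0,K)$ with intensity $dt\,\mu(dy)\,du$. Let $(\mathcal F_t)$ be its filtration. When describing sets of marks, we omit the factor $(0,K)$.

Let $\xi_t$ consist of $\xi_0$ and the positions of the marks accepted by time $t$. Write
$$D_t=D_{\xi_t},\quad G_t=G_{\xi_t},\quad H_t=1-G_t,\quad \lambda_t=\psi\circ G_t\circ D_t.$$
A mark $(t,y,u)$ is *accepted* if $u\le\lambda_{t-}(y)$.

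Since $\mu(\lambda_t)=1$, the accepted positions form the sequence $(X_i)$, and their times $t_i$ form a Poisson process of rate one. Define the ranks $U_i=G_{t_i-}(D_{t_i-}(X_i))$. Each has conditional density $\psi$ given the past and $t_i$. Hence $\{(t_i,U_i)\}$ is a Poisson process of intensity $dt\,\psi(u)\,du$.

**Proposition 3.** Fix $\varepsilon>0$. For all large $T$ and all Borel $f$ with $|f|\le1$,
$$\mathbb P\big(|\mu(f\lambda_T)-\mu(f)|>\varepsilon\big)\le e^{-T^{1/10}}.$$
If $b=0$, this also holds with $\varepsilon=T^{-\gamma_0}$, for some $\gamma_0=\gamma_0(M,\psi)>0$.

*Proof of Theorems 1 and 2 from Proposition 3.* We may assume that $\mu(f)=0$ and $|f|\le1$. Put
$$\mathcal M_t=\sum_{t_i\le t}f(X_i)-\int_0^t\mu(f\lambda_s)\,ds.$$
The exponential martingale and the inequality $e^z-1-z\le z^2$ for $|z|\le1$ give $\mathbb Ee^{z\mathcal M_t}\le e^{z^2t}$ for $|z|\le1$. So $|\mathcal M_n|\le n^{2/3}$ except with probability $2e^{-n^{1/3}/4}$. The same bound holds for $\#\{i:t_i\le n\}-n$.

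By Proposition 3, Fubini's theorem and Markov's inequality, the set of $s\in[\sqrt n,n]$ with $|\mu(f\lambda_s)|>\varepsilon$ has length at most $1$, except with probability $ne^{-n^{1/20}}$. Outside these exceptional events,
$$\Big|\sum_{i\le n}f(X_i)\Big|\le\varepsilon n+\sqrt n+1+2n^{2/3}.$$
The Borel–Cantelli lemma gives Theorem 1. If $b=0$, we may take $\varepsilon=n^{-\gamma_0/2}$. This gives the inequality in Theorem 2 for any $\gamma<\min(\gamma_0/2,1/20)$.

Finally, there is a family of $n^{O(1)}$ sets such that every box, or cap, lies between two members whose measures differ by at most $1/n$. A union bound and Borel–Cantelli give the discrepancy bound. ∎

The rest of the paper proves Proposition 3.

**Lemma 4.** Let $Y_x\in[-1,1]$ be a jointly measurable function of $x$ and of the marks located in $B_M(x,r_*)$. Then
$$\mathbb P\Big(\Big|\int(Y_x-\mathbb EY_x)\,\mu(dx)\Big|>\eta\Big)\le e^{-T^{3/4}}.$$
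If $Y_x$ also depends on $\mathcal F_s$, for a fixed $s$, the same holds with $\mathbb E[Y_x\mid\mathcal F_s]$ in place of $\mathbb EY_x$.

*Proof.* McDiarmid's inequality [McD] concerns a function of independent variables that changes by at most $c_i$ when the $i$-th variable is changed. It states that such a function deviates from its mean by more than $\eta$ with probability at most $2\exp(-2\eta^2/\sum c_i^2)$.

Partition $M$ into at most $Cr_*^{-d}$ cells of diameter at most $r_*$. The marks in different cells are independent. Changing the marks in one cell changes $\int Y_x\,\mu(dx)$ by at most $Cr_*^d$. The resulting bound is $2\exp(-c\eta^2r_*^{-d})\le2\exp(-cT^{0.79})$. For the last statement, condition on $\mathcal F_s$ and use the marks after time $s$. ∎

## 3. The global profile

A *control* is a Borel function $g:[0,T]\times[0,r_*]\to[0,1]$, nondecreasing in each variable, with the following properties.

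* **(P1)** $|g(t,r)-g(t',r')|\le\eta$ whenever $|t-t'|\le\eta^2T$ and $|r-r'|\le\eta^2r_*$.
* **(P2)** $g(t,r)\ge c_1\min(1,tr^d)$ whenever $t\ge T^{1-\alpha}$.
* **(P3)** If $b>0$, then whenever $t\ge T/\log T$ and $tr^d\le\sqrt{\log T}$,
$$e^{-C_1(1+tr^d)}\le1-g(t,r)\le C_1(tr^d)^{-1/b}.$$

**Lemma 5.** For suitable constants $c_1,C_1$, the function $G:(t,r)\mapsto G_t(r)$ is a control w.o.p.

*Proof.* W.o.p. $|\xi_T|\le2T$, and every subinterval of $[0,T]$ of length $\eta^2T$ contains at most $4\eta^2T$ acceptances. By (2), the difference in (P1) is then at most $C\eta^2Tr_*^d\le\eta$.

By (1), $\int_{1-v}^1\psi\ge cv^{b+1}$ for $0<v\le1$. Hence w.o.p., simultaneously for all $t\in[\sqrt T,T]$ and $v\le1$ with $tv^{b+1}\ge T^{1/4}$,
$$\#\{i:\ t/2<t_i\le t,\ U_i>1-v\}\ge c\,tv^{b+1}.\tag{4}$$
Indeed, it suffices to apply the Poisson Chernoff bound to the $O(\log^2T)$ relevant pairs consisting of an interval $(2^{i/2},2^{(i+1)/2}]$ and a dyadic value of $v$.

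We also use the following observation. If $t_i\le t$ and $U_i>G_t(r)$, then $X_i$ is at distance more than $r$ from all earlier points. This holds because $G_{t_i-}\le G_t$.

*Property (P2).* We may suppose that $G_t(r)\le1/2$. By (4) with $v=1/2$, the set $\xi_t$ contains at least $ct$ points at mutual distances greater than $r$. The balls of radius $r/2$ about them are disjoint, so $G_t(r)\ge ctr^d$.

*Upper bound in (P3).* Put $\Phi(t,r)=(tr^d)^{1/b}H_t(r)$. Suppose that $t\in[\sqrt T,T]$ and $tr^d\le\sqrt{\log T}$, and let $v=H_t(r)$.

If $tv^{b+1}<T^{1/4}$, then $\Phi(t,r)\le1$. Otherwise, the balls of radius $r/2$ about the points counted in (4) are disjoint and lie in $\{D_{t/2}>r/2\}$. Thus $c\,tr^dv^{b+1}\le H_{t/2}(r/2)$. In both cases
$$\Phi(t,r)^{b+1}\le\max\{1,\ C'\Phi(t/2,r/2)\}$$
for a constant $C'\ge1$. Also, $\Phi\le1$ when $tr^d\le1$. From the range in (P3), we reach that region after $O(\log\log T)$ halvings, with the time staying above $\sqrt T$. Induction gives $\Phi\le(C')^{1/b}$.

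*Lower bound in (P3).* Apply Lemma 4 to the indicator that $(0,t]\times B_M(x,r)$ contains no mark. The initial points cover volume at most $C|\xi_0|r_*^d\le\eta$. Therefore $H_t(r)\ge e^{-Ctr^d}-2\eta$, except with probability $e^{-T^{3/4}}$.

Take a union bound over the grid with spacings $\eta^2T$ and $\eta^2r_*$, and use (P1). W.o.p. we obtain $H_t(r)\ge e^{-Ctr^d}-3\eta$ throughout $[0,T]\times[0,r_*]$. This suffices when $tr^d\le\sqrt{\log T}$. ∎

The grid just used has $O(\eta^{-4})=O(T^{2/5})$ points. Round the values of a control on this grid down to multiples of $\eta$, and choose one control for each pattern that occurs. By (P1), we obtain a deterministic family $\mathcal G$ of controls such that
$$|\mathcal G|\le e^{\sqrt T},\qquad\text{every control is uniformly within }3\eta\text{ of some }g\in\mathcal G.\tag{5}$$

## 4. Erasing the past

In this section we fix a deterministic control $g$ and put
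$$R_t(r)=\psi(g(t,r)).$$
The marks now form a Poisson process of Lebesgue intensity on $(0,\infty)\times\mathbb R^d\times(0,K)$.

We use integers $J\ge1$ and $q\ge8$, with $2^J\le T^{\alpha/2}$, and a number $L\ge1$. When $b>0$, all three will be fixed independently of $T$. When $b=0$, we take $L=1$. Define
$$s_j=2^{j-J}T,\qquad \ell_j=(\theta/s_j)^{1/d}\qquad(j\ge0),$$
where $\theta\in(0,1)$ is fixed by the next lemma. Note that $\ell_0=o(r_*)$.

Let $Z_j$ be the event that $(0,s_j]\times B(\ell_j)$ contains no mark.

**Lemma 6.** If $\theta=\theta(d,K)$ is small enough, the probability that $Z_j$ fails for more than $J/2$ indices $j<J$ is at most $e^{-J/8}$.

*Proof.* Give a mark $(t,y,u)$ the weight $w=\#\{j<J:t\le s_j,\ |y|\le\ell_j\}$. The number of failures is at most the total weight $W$.

If $w\ge i$, then $t\le s_j$ and $|y|\le\ell_{j+i-1}$ for some $j<J$. So the set $\{w\ge i\}$ has intensity at most $JK\omega_d\theta\,2^{1-i}$. Since $e^{1/2}<2$, the Poisson exponential formula gives $\mathbb Ee^{W/2}\le e^{C\theta J}$. Choose $\theta$ with $C\theta\le1/8$ and apply Markov's inequality. ∎

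### Seeds and evolutions

Fix $j<J$ and abbreviate
$$s=s_j,\qquad\ell=\ell_j,\qquad r_m=2^{-m}\ell,\qquad h=r_q.$$
Let $V$ be a maximal $h/2$-separated subset of $B(3\ell/4)$, chosen for $\ell=1$ and then dilated. Then $|V|\le C2^{dq}$. Put $u_0=c_L2^{-adq}$. The number $c_L\in(0,K)$ is chosen in Lemma 8 and depends only on $M,\psi,L$.

Let $E_j$ be the following event: the marks in $(s,2s]\times B(\ell)$ consist of exactly one in each ball $B(v,h/8)$, $v\in V$, and no others, and all of them have $u\le u_0$. Call these marks the *seeds*. They are $h/4$-separated, and every point of $B(3\ell/4)$ is within distance $h$ of a seed.

The probability
$$p=\mathbb P(E_j)=e^{-K\omega_d\theta}\big(u_0\,\omega_d\,\theta\,8^{-d}2^{-dq}\big)^{|V|}$$
does not depend on $j,J,T$ or $g$. It satisfies
$$\log(1/p)\le C_L\,q\,2^{dq},\tag{6}$$
where $C_L$ depends only on $M,\psi,L$.

For a set $\zeta$ of marks, let $\delta_t^\zeta(y)$ be the Euclidean distance from $y$ to the positions of the members of $\zeta$ with time at most $t$.

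On $E_j$, an *evolution* is a set $\zeta$ consisting of the seeds and some of the marks in $(2s,T]\times B(\ell)$, subject to one condition. For every mark $(t,y,u)$ in $(2s,T]\times B(3\ell/4)$,
$$(t,y,u)\in\zeta\iff u\le R_t\big(\delta^\zeta_{t-}(y)\big).$$
Marks outside $B(3\ell/4)$ may be included arbitrarily. Let $\zeta^j$ be the unique evolution that contains no marks outside $B(3\ell/4)$ other than seeds.

An evolution $\zeta$ *meets the deadline $\tau$ at level $m$* if either $\tau\ge T$, or $\delta^\zeta_\tau\le r_m$ throughout $B(\ell/2)$.

**Lemma 7 (shielding).** Let $q$ be large, depending only on $d$. For each $m>q$, suppose we are given a deterministic time $\tau_m\ge2s$ and a deterministic Borel function $\kappa_m:(2s,\tau_m]\to[0,K]$ such that
$$R_t(r)\le\kappa_m(t)\quad\text{for } r_m\le r\le h,\ \ 2s<t\le\min(\tau_m,T),\tag{7}$$
$$r_m^d\int_{2s}^{\tau_m}\kappa_m(t)\,dt\le2^m m^{-2d-3}.\tag{8}$$
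Then there are events $S_m$, determined by the marks in $(2s,\tau_m]\times B(\ell)$, with $\mathbb P(S_m^c)\le2^{-m}$ and the following property. On $E_j\cap\bigcap_{m>q}S_m$, every evolution $\zeta$ that meets the deadline $\tau_m$ at each level $m>q$ satisfies
$$\delta_T^\zeta(0)=\delta_T^{\zeta^j}(0).$$

*Proof.* Put $n=\lceil2^m/m^2\rceil$ and $y_0=0$. Let $S_m$ be the event that there is no sequence of $n$ marks $(t_i,y_i,u_i)$ with
$$\tau_m\ge t_1>\dots>t_n>2s,\qquad u_i\le\kappa_m(t_i),\qquad\sum_{i=1}^n|y_i-y_{i-1}|\le\ell.$$
Write $\Lambda=\int_{2s}^{\tau_m}\kappa_m$. The indicator of the last constraint is at most $\exp\big(n-\frac n\ell\sum|y_i-y_{i-1}|\big)$. So the expected number of such sequences is at most
$$\frac{\Lambda^n}{n!}\,e^n\Big(\int_{\mathbb R^d}e^{-n|y|/\ell}dy\Big)^n\le\Big(\frac{C_d\Lambda\ell^d}{n^{d+1}}\Big)^n\le\Big(\frac{C_d}m\Big)^n\le2^{-m}.$$
Here we used (8) and $\ell^d=2^{dm}r_m^d$.

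Now suppose that $E_j$ and all the $S_m$ hold, that $\zeta$ meets the deadlines, and that $\delta_T^\zeta(0)\ne\delta_T^{\zeta^j}(0)$. Call a mark *disputed* if it belongs to exactly one of $\zeta$ and $\zeta^j$. Seeds are never disputed. The smaller of the two distances is attained at a disputed mark $z_1=(t_1,y_1,u_1)$, and $|y_1|\le h$.

Suppose that $z_i=(t_i,y_i,u_i)$ is disputed and $y_i\in B(\ell/2)$. Then $\delta^\zeta_{t_i-}(y_i)\ne\delta^{\zeta^j}_{t_i-}(y_i)$, since otherwise the two evolutions would treat $z_i$ alike. The smaller distance, which we call $\Delta_i$, is attained at an earlier disputed mark $z_{i+1}$. Almost surely $0<\Delta_i\le h$.

This construction can be continued as long as $\Delta_1+\dots+\Delta_{i-1}\le\ell/4$, because then $|y_i|\le h+\ell/4\le\ell/2$. There are only finitely many marks in $(2s,T]\times B(\ell)$. So there is a first $N$ with $\Delta_1+\dots+\Delta_N>\ell/4$.

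For $i\le N$, say that $z_i$ has type $m$ if $r_m<\Delta_i\le2r_m$. Necessarily $m>q$. For such a mark, both distances lie in $(r_m,h]$. Since $\zeta$ meets its deadline, $t_i\le\tau_m$. Since one of the evolutions contains $z_i$, (7) gives $u_i\le\kappa_m(t_i)$.

By the triangle inequality, the polygonal path from $0$ through the marks of type $m$ has length at most $h+\ell/4\le\ell$. On $S_m$ there are therefore fewer than $2^m/m^2$ marks of type $m$. Hence
$$\sum_{i\le N}\Delta_i\le\sum_{m>q}2r_m\frac{2^m}{m^2}\le\frac{2\ell}q\le\frac\ell4,$$
a contradiction. ∎

For later use, fix for each $m>q$ a set $\mathcal N_m\subset B(\ell/2)$ of at most $C2^{dm}$ points such that every point of $B(\ell/2)$ is within $r_m/4$ of $\mathcal N_m$.

## 5. Comparison with the true process

For $x\in M'$, pull back by $\varphi_x$ the marks located in $\varphi_x(B(\ell_0))\subset B_M(x,r_*)$. For every $x$, the result has exactly the law of the marks of Section 4 restricted to $B(\ell_0)$. We say that an event of Section 4 holds *at $x$* if it holds for these marks.

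Put $C_2=4\operatorname{Lip}(\psi)+1$. A *near tie* is a pair of distinct marks $(t,y,u)$ and $(t',y',u')$ in $(0,T]\times B(\ell_0)$ such that
$$|u-R_t(|y-y'|)|\le C_2\eta.$$
Bounding the expected number of such pairs gives
$$\mathbb P(\text{there is a near tie})\le C(Tr_*^d)^2\eta=CT^{-8\alpha}.\tag{9}$$

The next lemma is a pathwise statement, so $g$ may be chosen after seeing $G$.

**Lemma 8.** The following holds for a suitable $c_L$. Suppose that $G$ is a control and $\|G-g\|_\infty\le3\eta$. Suppose that at $x\in M'$ there is no near tie and $Z_j\cap E_j$ holds. If $b>0$, suppose also that $D_{s_j}(x)\le L\ell_j$.

Then the accepted marks in $(0,T]\times\varphi_x(B(\ell))$ pull back to an evolution $\zeta$. Moreover,
$$|D_t(\varphi_xy)-\delta_t^\zeta(y)|\le Cr_*\,\delta_t^\zeta(y)\qquad(y\in B(3\ell/4),\ 2s\le t\le T),\tag{10}$$
and $|\lambda_T(x)-R_T(\delta_T^\zeta(0))|\le C_2\eta$.

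*Proof.* By the properties of $\varphi_x$,
$$B_M(\varphi_xy,\ell/16)\subset\varphi_x(B(\ell))\qquad\text{for }y\in B(7\ell/8).\tag{11}$$
By $Z_j$ and the definition of $M'$, the set $\varphi_x(B(\ell))$ contains no point of $\xi_s$.

Consider a seed arriving at time $t\in(s,2s]$, and let $D$ be its distance in $M$ from $\xi_{t-}$. By (3), (11) and the separation of the seeds, $D\ge h/8$. So (P2) gives
$$G_{t-}(D)\ge G_s(h/8)\ge c2^{-dq}.$$
If $b>0$, we also have $D\le(L+2)\ell$, and (P3) gives
$$1-G_{t-}(D)\ge H_{2s}((L+2)\ell)\ge e^{-C_1(1+2(L+2)^d)}.$$
By (1), we can choose $c_L$ so that $\psi(G_{t-}(D))\ge c_L2^{-adq}=u_0$. Thus all seeds are accepted.

Let $y\in B(3\ell/4)$. From time $2s$ on, the point of $\xi_t$ nearest to $\varphi_xy$ is within distance $2h\le\ell/16$. By (11), it lies in $\varphi_x(B(\ell))$. So (3) gives (10).

The error in (10) is at most $Cr_*^2\le\eta^2r_*$. By (P1) and $\|G-g\|_\infty\le3\eta$,
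$$\big|\lambda_{t-}(\varphi_xy)-R_t(\delta^\zeta_{t-}(y))\big|\le C_2\eta\qquad(2s<t\le T).$$
The same holds with $t$ in place of $t-$, which gives the last assertion.

For a mark $(t,y,u)$, the number $\delta^\zeta_{t-}(y)$ is its distance to another mark. Since there is no near tie, the two thresholds above give the same decision. Hence $\zeta$ is an evolution. ∎

In Sections 6 and 7 we define, for each $g$, what it means for an index $j<J$ to be *successful*. Success will depend only on the marks located in $B(\ell_0)$, and it will imply $Z_j\cap E_j$. Given such a definition, set
$$Y^g=R_T\big(\delta_T^{\zeta^j}(0)\big)\quad\text{for the first successful }j,$$
and set $Y^g=0$ if no index is successful. Write $Y^g_x$ for its value at $x\in M'$. Let $\pi$ be an upper bound, uniform in $g$, for the probability that no index is successful.

**Lemma 9.** Fix $f$ with $|f|\le1$. W.o.p. $G$ is a control and, for every $g\in\mathcal G$ within $3\eta$ of $G$,
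$$|\mu(f\lambda_T)-\mu(f)|\le C\big(T^{-8\alpha}+\pi+\mu(\mathcal B)\big).\tag{12}$$
Here $\mathcal B$ is the set of $x\in M'$ at which there is no near tie and some index is successful, but $|\lambda_T(x)-Y_x^g|>C_2\eta$.

*Proof.* For each $g\in\mathcal G$, apply Lemma 4 to four families, all extended by zero off $M'$:

* $f(x)Y_x^g/K$;
* $Y_x^g/K$;
* the indicator of a near tie at $x$;
* the indicator that no index is successful at $x$.

By (5), all the resulting estimates hold simultaneously w.o.p. In particular, they hold for a $g$ that depends on $G$. By Lemma 5, we may also assume that $G$ is a control.

Let $e$ denote the expression in parentheses in (12). By (9),
$$\int_{M'}|\lambda_T(x)-Y_x^g|\,\mu(dx)\le Ce.$$
For deterministic $g$, the mean $m_g=\mathbb EY_x^g$ does not depend on $x\in M'$. Hence $|\mu(f\lambda_T)-m_g\,\mu(f)|\le Ce$. The same estimate for the constant function $1$, together with $\mu(\lambda_T)=1$, gives $|1-m_g|\le Ce$. ∎

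It remains to define success so that both $\pi$ and $\mu(\mathcal B)$ are small.

## 6. Proposition 3 when $b=0$

Take $J=\lfloor(\alpha/2)\log_2T\rfloor$, and let $q$ be a sufficiently large constant. By (1) and (P2), there is $c_0>0$ such that
$$R_t(r)\ge c_0\qquad\text{whenever } t\ge s_0\text{ and }tr^d\ge1.\tag{13}$$

### Deadlines

For a fixed $j$ and $m>q$, put
$$\tau_m=m^2r_m^{-d}=m^22^{dm}s/\theta,\qquad\kappa_m\equiv K.$$
For large $q$, conditions (7) and (8) hold, and $4s\le\tau_m\le2^{(d+1)m}s$.

Let $Q_m$ be the event that each ball $B(w,r_m/4)$, $w\in\mathcal N_m$, contains a mark with $\tau_m/2<t\le\tau_m$ and $u\le c_0$. Then
$$\mathbb P(Q_m^c)\le C2^{dm}e^{-cm^2}\le2^{-m}.$$

Suppose that $\tau_m<T$, and take any evolution. Each mark provided by $Q_m$ has $t(r_m/2)^d\ge1$. By (13), it either belongs to the evolution or lies within $r_m/2$ of an earlier member. So on $E_j\cap Q_m$, every evolution meets the deadline $\tau_m$ at level $m$.

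Call $j$ *successful* if $Z_j\cap E_j\cap\bigcap_{m>q}(Q_m\cap S_m)$ holds. Lemmas 7 and 8 show that $\mathcal B=\varnothing$.

### The probability of success

Define the duration $I_j$ of a trial at index $j$ as follows.

* If $E_j$ fails, then $I_j=1$.
* If $E_j$ holds and $m$ is the least level at which $Q_m\cap S_m$ fails, then $I_j=(d+1)m$.
* Otherwise, $I_j=\infty$.

The times $\tau_m$ increase with $m$, and $\tau_m\le s_{j+(d+1)m}$. So for finite $i$, the event $\{I_j=i\}$ is determined by the marks with times in $(s_j,s_{j+i}]$.

The events $Q_m\cap S_m$ are independent of $E_j$. For a small constant $\beta>0$, it follows that
$$\mathbb E\big[e^{\beta I_j};I_j<\infty\big]\le(1-p)e^\beta+p\sum_{m>q}2^{1-m}e^{\beta(d+1)m}\le1.\tag{14}$$
Indeed, the middle expression is continuous near $\beta=0$ and is less than $1$ at $\beta=0$.

Explore the indices, starting at $j=0$. If $Z_j$ fails, move to $j+1$. If $Z_j$ holds, make a trial and move to $j+I_j$. Stop on reaching an index that is at least $J$, possibly $\infty$.

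The event that a trial is made at $j$, and the durations of all earlier trials, are determined by the marks up to time $s_j$. The variable $I_j$ is independent of those marks. By (14), the product of $e^{\beta I_j}\mathbf 1_{\{I_j<\infty\}}$ over successive trials is a supermartingale. The total duration $I$ of the trials therefore satisfies $\mathbb E[e^{\beta I};I<\infty]\le1$.

If no index is successful and $Z_j$ fails at most $J/2$ times, then $J/2\le I<\infty$. By Lemma 6, we may take
$$\pi=e^{-J/8}+e^{-\beta J/2}\le CT^{-c}.$$
Lemma 9 now gives Proposition 3 with $\varepsilon=T^{-\gamma_0}$, for some $\gamma_0>0$. ∎

## 7. Proposition 3 when $b>0$

Now (13) is unavailable, because a large hole may be filled very slowly. We use two kinds of deadlines.

At coarse levels, the holes between the seeds are filled at a rate comparable to the rate at which disagreement spreads. The holes are much smaller than the distance that disagreement must travel, so they close first. At fine levels, (P3) makes surviving holes so rare that we can take a union bound over all $j$.

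We will fix large numbers $A$, $L$, $q$, in that order. Set
$$J=\lceil A/p\rceil,$$
so that $J\ge A$ and $A\le Jp\le A+1$. These parameters do not depend on $T$. For large $T$, (P3) therefore applies to all $t\in[s_0,T]$ and $r\le(L+2)\ell_0$. The constants $c,C$ below do not depend on $A,L,q$.

For a fixed $j$ and $m>q$, put
$$\sigma_m=r_m^{-d}\ge2s,\qquad\kappa_m(t)=K\big(1-g(t,r_m)\big)^b.$$
Condition (7) follows from (1) and the monotonicity of $g$. By (P3),
$$r_m^d\,\kappa_m(t)\le C/t.\tag{15}$$
By (1), (P2) and monotonicity, there is $c_3\in(0,1)$ such that
$$R_t(r)\ge c_3\,\kappa_m(t)\qquad\text{for } r_m/4\le r\le r_m,\ \ \sigma_m\le t\le T.\tag{16}$$
Times before $\sigma_m$ contribute at most $K$ to the left side of (8).

### Coarse levels: $q<m\le q^2$

Let $\tau_m$ be the first $t\in[\sigma_m,T]$ at which
$$r_m^d\int_{\sigma_m}^t\kappa_m=m^22^{m-q}.$$
If there is no such $t$, put $\tau_m=T$. The left side of (8) is at most $K+m^22^{m-q}$. Since $q<m\le q^2$, condition (8) holds for large $q$.

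We construct an event $Q_m$ with $\mathbb P(Q_m^c\mid E_j)\le2^{-m}$ on which every evolution meets this deadline. If $\tau_m=T$, take the sure event. Otherwise, condition on the marks up to time $2s$, and suppose that $E_j$ holds.

For $w\in\mathcal N_m$, take a nearest seed $w_0$, so that $|w-w_0|\le h$. Divide the segment from $w_0$ to $w$ into $n=4\cdot2^{m-q}$ equal pieces, with endpoints $w_0,\dots,w_n=w$. Each piece has length at most $r_m/4$.

Starting at time $\sigma_m$, wait for a mark in $B(w_1,r_m/4)$ with $u\le c_3\kappa_m(t)$. Then wait for such a mark in $B(w_2,r_m/4)$, and so on. All these balls lie in $B(3\ell/4)$.

We claim that after step $i$, every evolution has a member within $r_m/2$ of $w_i$. This holds for $i=0$. If it holds for $i$, then the next mark is within $r_m$ of the evolution. By (16), that mark either joins the evolution or is within $r_m/4$ of an earlier member. In both cases the claim holds for $i+1$.

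In the clock $r_m^d\int\kappa_m$, steps are completed at the constant rate $c_3\omega_d4^{-d}$. So the probability that the $n$ steps are not completed by time $\tau_m$ is
$$\mathbb P\big(\operatorname{Poisson}(cm^2n)<n\big)\le e^{n-cm^2n/2}\le e^{-cm^2/4}$$
for large $q$.

Let $Q_m$ be the event that the steps are completed for every $w\in\mathcal N_m$. On $E_j\cap Q_m$, every evolution meets the deadline. Also,
$$\mathbb P(Q_m^c\mid E_j)\le C2^{dm}e^{-cm^2}\le2^{-m}.$$

### Fine levels: $m>q^2$

Put
$$\tau_m=\min\{T,\ \sigma_m\exp(2^{m/2})\}.$$
By (15), the left side of (8) is at most $K+C2^{m/2}$. So (8) holds for large $q$. We will check these deadlines only for the true process.

### The probability of success

Lemma 7 now provides events $S_m$ for all $m>q$. Call $j$ *successful* if
$$Z_j\cap E_j\cap\bigcap_{m>q}S_m\cap\bigcap_{q<m\le q^2}Q_m$$
holds.

The event $E_j$ is independent of the marks up to time $s_j$, which determine $Z_0,\dots,Z_j$ and $E_0,\dots,E_{j-1}$. So the probability that $Z_j$ holds for at least $J/2$ indices, and $E_j$ fails for all of them, is at most $(1-p)^{J/2}$.

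Given $E_j$, the probability that some required $S_m$ or $Q_m$ fails is at most $2^{1-q}$. By Lemma 6, the probability that no index is successful is at most
$$e^{-J/8}+(1-p)^{J/2}+Jp\,2^{1-q}.$$
We may therefore take
$$\pi=2e^{-A/8}+(A+1)2^{1-q}.\tag{17}$$

### The exceptional set

Work on the event that $G$ is a control, and take $g\in\mathcal G$ within $3\eta$ of $G$. By Lemmas 7 and 8, we have $\mathcal B\subset\mathcal B_1\cup\mathcal B_2$, where:

* $\mathcal B_1$ consists of the $x\in M'$ such that, for some $j<J$, the event $E_j$ holds at $x$ and $D_{s_j}(x)>L\ell_j$;
* $\mathcal B_2$ consists of the $x\in M'$ such that, for some $j<J$, Lemma 8 applies and its evolution misses a fine deadline.

*The set $\mathcal B_1$.* The event $E_j$ at $x$ does not depend on $g$. It has probability $p$ and is independent of $\mathcal F_{s_j}$. Apply the conditional form of Lemma 4 for each $j<J$, and then (P3). W.o.p.,
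$$\mu(\mathcal B_1)\le\sum_{j<J}\big(p\,H_{s_j}(L\ell_j)+\eta\big)\le C(A+1)L^{-d/b}+J\eta.\tag{18}$$

*The set $\mathcal B_2$.* Fix $j$ and $m>q^2$ with $\tau_m<T$. Put $O=\{D_{\tau_m}>r_m/4\}$. By (P3),
$$\mu(O)\le C\exp(-2^{m/2}/b).$$

Suppose that this deadline is missed at $x$. By (10), there is $y\in B(\ell/2)$ with $D_{\tau_m}(\varphi_xy)>r_m/2$. The ball $B_M(\varphi_xy,r_m/4)$ then lies in $O\cap B_M(x,\ell)$. Hence $\mu(O\cap B_M(x,\ell))\ge cr_m^d$.

On the other hand, Fubini's theorem and (2) give
$$\int\mu\big(O\cap B_M(x,\ell)\big)\,\mu(dx)\le C\ell^d\mu(O).$$
By Markov's inequality, the set of such $x$ has measure at most $C2^{dm}\mu(O)$. Summing over $j$ and $m$, and using (6), we get
$$\mu(\mathcal B_2)\le C(A+1)\exp\big(C_Lq2^{dq}\big)\sum_{m>q^2}2^{dm}\exp\big(-2^{m/2}/b\big).\tag{19}$$
For fixed $A$ and $L$, this tends to $0$ as $q\to\infty$, because $2^{q^2/2}$ grows faster than $q2^{dq}$.

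### Conclusion

Let $\varepsilon'>0$. First choose $A$ so that $2e^{-A/8}<\varepsilon'$. Next choose $L$ so that the first term on the right of (18) is less than $\varepsilon'$. Then choose $q$ so large that all the earlier requirements hold, and that both $(A+1)2^{1-q}$ and the right side of (19) are less than $\varepsilon'$. This fixes $J$. Finally, take $T$ so large that $J\eta+T^{-8\alpha}<\varepsilon'$.

By (17)–(19) and Lemma 9, w.o.p.
$$|\mu(f\lambda_T)-\mu(f)|\le5C\varepsilon'.$$
Since $\varepsilon'$ is arbitrary, Proposition 3 follows. This completes the proofs of Theorems 1 and 2. ∎
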